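\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\OSp}{\mathbf{OSp}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\up}{{\wedge}}
\newcommand{\dn}{{\vee}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
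\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ber}{Ber}
\newcommand{\Step}[1]{\medskip\noindent{\it Step #1.}}

\title{Homology of Littlewood complexes for supergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam, Snowden and Weyman showed that the homology of a Littlewood complex for a classical group is zero or irreducible. We determine this homology, up to isomorphism, for all Littlewood complexes of all the supergroups $\OSp(r|2n)$ and $\GL(m|n)$. It can occupy several degrees and need not be semisimple, but it is always multiplicity-free. A rule in terms of cup diagrams gives its composition factors, their degrees, its indecomposable summands and its lattice of submodules. We then show that each summand is the only module with its composition factors and submodule lattice, by proving that an associated poset is contractible. The classical theorem is the case in which the diagrams have no cups.
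\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of main theorem}

Let $V$ be a finite-dimensional complex super vector space. Let $G$ be $\GL(V)$ or, if $V$ carries an even non-degenerate supersymmetric form, $\OSp(V)$. To a partition $\lambda$ (a pair of partitions for $\GL(V)$) one attaches a complex $L^\lambda_\bullet(V)$ of $G$-modules, the {\bf Littlewood complex}. It begins with the Schur functor $\bS_\lambda(V)$, and its differential inserts the invariant two-tensor. If $V$ is purely even or purely odd then $G$ is a classical group. The main theorem of Sam--Snowden--Weyman \cite{SSW} says that the total homology is then zero or irreducible, and locates it by a modification rule.

For general $V$ the representations of $G$ are not semisimple, and this statement fails. We find its replacement for every $V$ and every $\lambda$. From $\lambda$ and the dimension of $V$ one reads off an integer $k$ and a word in the letters $\up$ and $\dn$. A {\bf reduction} is a way of cancelling $k$ pairs of letters, recorded by $k$ non-crossing cups. The letters that are left form the {\bf residual word}. Each reduction names a simple $G$-module.

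\begin{theorem} \label{thm:intro}
The complex $L^\lambda_\bullet(V)$ is exact if and only if $k<0$. For $k\ge0$ its total homology is as follows.
\begin{enumerate}[\rm (a)]
\item It is multiplicity-free, with one composition factor for each reduction. The homological degree of this factor is the length of the residual word.
\item Two factors lie in the same indecomposable summand if and only if they have the same residual word.
\item The submodules correspond to the order ideals of an explicit partial order on reductions.
\item Each indecomposable summand is determined up to isomorphism by its composition factors and their partial order.
\end{enumerate}
\end{theorem}

Here length means a number of inversions. The precise statement is Theorem~\ref{thm:main}. For a classical group one has $k\le 0$, so there is at most one reduction, and the theorem of \cite{SSW} follows (Remark~\ref{rmk:classical}).

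\subsection{An example} \label{ss:introex}

Take $G=\GL(1|1)$. Up to parity, its one-dimensional modules are the powers of the Berezinian $\Ber$. For $\lambda=((2,2),(2,2))$ we have $k=1$, and the word is
\[
\cdots\up\up\;\;\up\dn\dn\up\up\dn\;\;\dn\dn\cdots.
\]
There are three adjacent pairs of different letters. Cancelling them leaves three different words, with $2$, $1$ and $2$ inversions. The theorem gives $\rH_1=\bC$ and $\rH_2=\Ber^{-2}\oplus\Ber^2$. For comparison, the terms of the complex have dimensions $0,4,8,4,1$.

For $\lambda=((2,1),(2,1))$ the middle of the word is $\up\dn\up\dn\up\dn$. All five reductions leave the same word, which has one inversion. So the homology is an indecomposable module of dimension $5$ in degree $1$. Its head is $\Ber^{-1}\oplus\Ber$ and its socle is $\Ber^{-2}\oplus\bC\oplus\Ber^2$. The terms have dimensions $4,16,8,1$.

\subsection{Koszul homology and characters}

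In the orthosymplectic case, let $E$ be a vector space, and put $A=\Sym(\Sym^2E)$ and $B=\Sym(E\otimes V)$. The Littlewood complexes are the isotypic pieces of the Koszul complex on the invariant quadrics in $B$, so
\[
\Tor^A_i(B,\bC)=\bigoplus_\lambda \bS_\lambda(E)\otimes \rH_i(L^\lambda_\bullet(V)).
\]
Theorem~\ref{thm:intro} therefore determines this Koszul homology as a representation of $\GL(E)\times G$. It also expands the Euler characteristic of $L^\lambda_\bullet(V)$, the specialization to $G$ of a universal character, into irreducible characters with coefficients $0$ and $\pm1$. The general linear case is parallel.

\subsection{Relation to earlier work}

Analogues of the theorem of \cite{SSW} are known for spin groups and $G_2$ \cite{SW}, for spinor and oscillator representations \cite{SS}, and for symmetric groups \cite{Ryb}. The homology formulas of Cheng--Kwon--Wang \cite{CKW} allow $E$ to be a super space, but $G$ remains a classical group. For $\OSp(V)$ and a one-row partition, the structure of the traceless tensors was found by Coulembier \cite{Cou}. We know of no earlier computation of the homology for general $V$ and $\lambda$, even in degree $0$.

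The cup diagrams that we use come from the work of Brundan--Stroppel \cite{BS1,BS2}, Cox--De Visscher \cite{CDV} and Ehrig--Stroppel \cite{ES}. Our rule has the same shape as the rule in \cite{BS1} for the composition factors of Kac modules. The action of translation functors on projective modules is known \cite{BS1,HNS}, and we rederive the part that we need. Induction by crossing walls is a standard method in category $\mathcal O$, see for instance \cite{EnS}. The link between representations of infinite rank groups and standard objects for Deligne's categories is due, in the general linear case, to Entova-Aizenbud--Hinich--Serganova \cite{EHS}.

\subsection{Overview of proof}

The outside results that we rely on are Theorems~\ref{thm:deligne} and~\ref{thm:F}. We do not use the theorem of \cite{SSW}. The proof has four steps.
\begin{enumerate}[(a)]
\item We compute translation functors on Littlewood complexes and on projective $G$-modules.
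\item We find the composition factors by induction on $k$.
\item We find the submodules by studying the counit of a translation functor.
\item We show that the reductions with a given residual word form a contractible poset. This gives both indecomposability and uniqueness.
\end{enumerate}

\subsection{Notation and conventions}

The ground field is $\bC$, and $\lambda^\dag$ is the transpose of $\lambda$. We treat two cases together.
\begin{itemize}
\item[(O)] $G=\OSp(r|2n)$, $m=\lfloor r/2\rfloor$ and $\delta=r-2n$. A {\bf label} is a partition.
\item[(GL)] $G=\GL(m|n)$ and $\delta=m-n$. A {\bf label} is a pair of partitions $\lambda=(\lambda^L,\lambda^R)$, and $\bS_\lambda(V)$ means $\bS_{\lambda^L}(V)\otimes\bS_{\lambda^R}(V^*)$.
\end{itemize}
We write $|\lambda|$ for the total number of boxes. The parity involution of $V$ is an element of $G$. We let $\Rep(G)$ be the category of finite-dimensional representations on which this element acts by the parity, with even morphisms. It has enough projectives.

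\section{Preliminaries}

\subsection{Words and blocks}

To a label $\lambda$ we attach two sets $X$ and $Y$. In case (O) they are
\[
X=\{\tfrac{\delta}{2}+i-1-\lambda^\dag_i : i\ge1\},\qquad Y=-X,
\]
and the {\bf positions} are the non-negative elements of $\frac\delta2+\bZ$. In case (GL) they are
\[
X=\{i-(\lambda^L)^\dag_i: i\ge1\},\qquad Y=\{(\lambda^R)^\dag_i+1-i-\delta: i\ge1\},
\]
and the positions are the integers. Adding a box to $\lambda$ lowers an element of $X$ by one or, in case (GL), raises an element of $Y$ by one.

Mark a position with $\dn$ if it lies only in $X$, with $\up$ if it lies only in $Y$, with $\times$ if it lies in both, and with $\circ$ if it lies in neither. There is one exception: in case (O), if $0\in X$, then position $0$ carries a letter $\up$ or $\dn$, chosen below. The marks $\circ$ and $\times$ form the {\bf core} of $\lambda$. They satisfy $\#{\circ}-\#{\times}=m-n$. The other positions are {\bf free}, and their letters form the {\bf word} of $\lambda$. We write $\lambda(p)$ for the letter at $p$. Far to the right all letters are $\dn$, and in case (GL) far to the left all letters are $\up$.

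In case (GL), a {\bf block} is the set of labels with a given core. In case (O) we also fix the parity of the number of $\up$'s. If position $0$ is free, its letter is chosen to produce the prescribed parity, so the two parities describe the same set of labels. We allow either choice. The words in a block are those obtained from any one of them by permuting finitely many letters (GL), or by changing an even number of letters (O). For a block $b$ we put
\[
k(b)=m-\#{\circ}=n-\#{\times}.
\]

The {\bf length} $\ell(w)$ of a word $w$ is, in case (GL), the number of pairs of letters with $\dn$ on the left and $\up$ on the right. In case (O) it is the number of pairs of letters with $\up$ on the right; this does not depend on the first letter. Each block has exactly one word of length zero. It belongs to the unique smallest label of the block, because replacing consecutive letters $\dn\up$ by $\up\dn$, or in case (O) an initial $\up\up$ by $\dn\dn$, decreases $|\lambda|$.

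\subsection{Cup diagrams} \label{ss:cups}

A {\bf cup diagram} for a block $b$ is a finite set of disjoint, non-crossing pairs of free positions, called {\bf cups}, such that every free position between the ends of a cup belongs to a cup. The remaining free positions are {\bf rays}. In case (O), a cup is {\bf exposed} if it is not nested in another cup and has no ray to its left, and any exposed cups may be {\bf dotted}. In case (GL) no cup is exposed or dotted.

Given a cup diagram, write $\dn\up$ on each undotted cup and $\up\up$ on each dotted cup. Then fill the rays with the unique word of length zero that makes the result belong to $b$. This is a bijection from cup diagrams to labels in $b$. Its inverse repeatedly joins a consecutive pair $\dn\up$, ignoring letters already joined, and in case (O) then joins the remaining $\up$'s in pairs from the left by dotted cups. We may thus speak of the cups and rays of a label. We call $\nu\in b$ {\bf admissible} if it has exactly $k(b)$ cups.

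Let $\lambda,\nu\in b$. We say that $\nu$ {\bf fits} $\lambda$ if each undotted cup of $\nu$ joins different letters of $\lambda$ and each dotted cup joins equal letters. The {\bf residual word} $\lambda\backslash\nu$ is then the subword of $\lambda$ on the rays of $\nu$. We compare residual words through the order-preserving bijection of rays that is the identity far to the right, and in case (O) we disregard their first letter. Note that $\ell(\lambda\backslash\nu)=0$ exactly when $\lambda$ and $\nu$ have the same letters on all rays of $\nu$.

In case (O), a {\bf flip} changes the first letter of every word in a block, and so changes the parity. On cup diagrams it adds or removes the dot on the cup at the first free position, if there is such a cup. It preserves fitting and residual words.

Now let $c=\{p<q\}$ be two consecutive free positions of $b$. Let $\ol b$ be the block obtained by putting $\circ$ at $p$ and $\times$ at $q$, and changing the parity in case (O). Then $k(\ol b)=k(b)-1$. For $\mu\in\ol b$, let $\mu_+$ and $\mu_-$ be the labels in $b$ obtained by inserting $\dn\up$ and $\up\dn$ at $c$. For $\sigma\in\ol b$, let $\iota\sigma\in b$ be obtained by inserting $c$ as an undotted cup.

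Call $\nu\in b$ {\bf mixed} if $c$ is not a cup of $\nu$ and at least one point of $c$ lies on a cup. In this case define $\ol\nu\in\ol b$ by joining the two strands of $\nu$ at $c$. Two cups merge into one cup, which is dotted if exactly one of them was. A cup and a ray merge into a ray at the other end of the cup. In either case $\ol\nu$ has one cup fewer than $\nu$.

\begin{lemma} \label{lem:fit}
Let $\mu,\sigma\in\ol b$, and let $\nu\in b$ be mixed.
\begin{enumerate}[\rm (a)]
\item If $\sigma$ fits $\mu$ then $\iota\sigma$ fits both $\mu_+$ and $\mu_-$, with residual word $\mu\backslash\sigma$. Otherwise it fits neither.
\item If $\ol\nu$ fits $\mu$ then $\nu$ fits exactly one of $\mu_+$ and $\mu_-$, with residual word $\mu\backslash\ol\nu$. Otherwise it fits neither.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. In (b), a cup of $\nu$ meeting $c$ is satisfied by exactly one of $\mu_\pm$. If two cups meet $c$, they make the same choice exactly when the merged cup fits $\mu$. If a cup and a ray meet $c$ and the cup is undotted, then the ray carries the same letter as the other end of the cup. If the cup is dotted, then the ray is the first ray, whose letter is disregarded.
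\end{proof}

\subsection{Deligne's categories}

Let $\cD$ be the additive Karoubi envelope of the Brauer category (O), or of the oriented Brauer category (GL), with parameter $\delta$ and generating object $\bV$. It is a rigid symmetric monoidal Krull--Schmidt category. There is a symmetric monoidal functor $F\colon\cD\to\Rep(G)$ with $F(\bV)=V$.

For a label $\lambda$, let $\Delta(\lambda)$ be the quotient of the functor $\Hom(-,\bS_\lambda(\bV))$ by the diagrams that have an arc with both ends in the target. Its value on a tensor power is the cell module, labelled by $\lambda$, of the corresponding Brauer or walled Brauer algebra.

The decomposition numbers in the next theorem are due to Martin \cite{Mar} and Cox--De Visscher \cite{CDV}. For the formulation in $\cD$, see \cite{CW} and \cite{CH}. In case (GL) our symbols $\circ$ and $\times$ are interchanged relative to \cite{BS2}.

\begin{theorem} \label{thm:deligne}
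The indecomposable objects $R(\nu)$ of $\cD$ are indexed by labels. The object $\bS_\nu(\bV)$ is the sum of $R(\nu)$ and objects $R(\kappa)$ with $|\kappa|<|\nu|$. We have $\Hom(R(\nu),R(\kappa))=0$ if $\nu$ and $\kappa$ lie in different blocks. The number $d(\nu,\lambda)=\dim\Delta(\lambda)(R(\nu))$ is $1$ if $\nu$ and $\lambda$ lie in the same block, $\nu$ fits $\lambda$ and $\ell(\lambda\backslash\nu)=0$. It is $0$ otherwise.
\end{theorem}

The matrix $d$ is unitriangular with respect to size. Hence an object $R$ of $\cD$ is determined by the numbers $\dim\Delta(\lambda)(R)$.

For the next theorem see \cite{LZ} and \cite[\S7]{CH} in case (O), and \cite{CW}, \cite[\S8]{BS2} and \cite{Hei} in case (GL). These sources compare the number $\#\mathrm{cups}+\min(\#{\circ},\#{\times})$ with $\min(m,n)$, which is the same as comparing the number of cups with $k(b)$.

\begin{theorem} \label{thm:F}
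The functor $F$ is full. If $\nu\in b$ has more than $k(b)$ cups then $F(R(\nu))=0$. The modules $P(\nu)=F(R(\nu))$, for $\nu$ admissible, are the indecomposable projective objects of $\Rep(G)$, without repetition.
\end{theorem}

Let $D(\nu)$ be the simple head of $P(\nu)$. We say that $\nu$ {\bf occurs} in a module $M$ if $D(\nu)$ is a composition factor. Its multiplicity is $[M:\nu]=\dim\Hom(P(\nu),M)$. The two theorems give decompositions $\cD=\bigoplus\cD_b$ and $\Rep(G)=\bigoplus\Rep(G)_b$ over the blocks, with $F(\cD_b)\subset\Rep(G)_b$. If $k(b)<0$ then $\Rep(G)_b=0$.

\begin{remark}
The highest weight of $D(\nu)$ is known, though the proof does not need it. In case (GL) it is $(x_1,\dots,x_m\,|\,y_1,\dots,y_n)$, where the numbers $x_i+1-i$ are the positions of the $\circ$'s and the left ends of the cups of $\nu$, and the numbers $j-m-y_j$ are the positions of the $\times$'s and the left ends of the cups \cite{BS2,Hei}. For case (O) see \cite{ES,HNS}.
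\end{remark}

\subsection{Multiplicity-free modules and posets} \label{ss:mf}

Let $M$ be a multiplicity-free module. If $\nu$ occurs in $M$, let $M\langle\nu\rangle$ be the image of a non-zero map $P(\nu)\to M$. It is the smallest submodule in which $\nu$ occurs, and its endomorphisms are scalars. The {\bf poset of $M$} is the set of labels occurring in $M$, with $\nu'\le\nu$ if $\nu'$ occurs in $M\langle\nu\rangle$. Taking composition factors identifies submodules with down-closed subsets. In particular, the indecomposable summands of $M$ correspond to the connected components of its poset.

Two maps of posets $f\colon S\to T$ and $g\colon T\to S$ are {\bf adjoint} if $f(x)\le y$ is equivalent to $x\le g(y)$. They are then order-preserving, with $x\le gf(x)$ and $fg(y)\le y$. So they induce homotopy equivalences of order complexes \cite[\S1.3]{Qui}.

\section{Homology of the Littlewood complex}

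\subsection{The Littlewood complex}

We make the construction of \cite{SSW} in $\cD$. Let $E$ and $E'$ be vector spaces of large dimension, and put
\begin{align*}
U&=\Sym^2E, & B&=\Sym(E\otimes\bV) &&\text{in case (O)},\\
U&=E\otimes E', & B&=\Sym(E\otimes\bV\oplus E'\otimes\bV^*) &&\text{in case (GL)}.
\end{align*}
Coevaluation gives a map $U\to B$, and hence a Koszul complex $\rK=B\otimes\lw^\bullet U$. Let $L^\lambda$ be the multiplicity space in $\rK$ of $\bS_\lambda(E)$, respectively of $\bS_{\lambda^L}(E)\otimes\bS_{\lambda^R}(E')$. This is a bounded complex in $\cD$. We have $L^\lambda_0=\bS_\lambda(\bV)$, and $L^\lambda_i$ is a sum of objects $\bS_\kappa(\bV)$ with $|\kappa|=|\lambda|-2i$. The Littlewood complex of $V$ is $L^\lambda_\bullet(V)=F(L^\lambda)$. We write $\rH_i(\lambda)$ for its homology, and $\rH(\lambda)=\bigoplus_i\rH_i(\lambda)$.

\begin{lemma} \label{lem:res}
For $R\in\cD$, the homology of $\Hom(R,L^\lambda)$ is $\Delta(\lambda)(R)$, in degree $0$. The components of $L^\lambda$ outside the block of $\lambda$ are contractible.
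\end{lemma}

\begin{proof}
We may take $R$ to be a tensor product of copies of $\bV$ and $\bV^*$. Then $\Hom(R,B)$ is spanned by diagrams whose target points are decorated by vectors of $E$ or $E'$. Separating the arcs with both ends in the target shows that it is a free $\Sym(U)$-module, generated by the diagrams without such arcs. The first claim follows by taking Koszul homology. By Theorem~\ref{thm:deligne}, a component of $L^\lambda$ in another block becomes exact under every functor $\Hom(R,-)$. It is bounded, so it is contractible.
\end{proof}

Put $W=\bV$ in case (O) and $W=\bV\oplus\bV^*$ in case (GL). This object is self-dual. We write $\kappa=\lambda\pm\square$ if $\kappa$ is obtained from $\lambda$ by adding or removing a box, and call $\kappa$ a {\bf neighbor} of $\lambda$.

\begin{lemma} \label{lem:pieri}
In the homotopy category of $\cD$ there is an exact triangle
\[
\bigoplus_{\kappa=\lambda-\square}L^\kappa\to W\otimes L^\lambda\to\bigoplus_{\kappa=\lambda+\square}L^\kappa\to{}.
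\]
\end{lemma}

\begin{proof}
In case (O), replace $E$ by $E\oplus\bC$ and let $\rK'$ be the part of the new Koszul complex of weight one for the added line. The added line enters either through $B$ or through $\lw^\bullet U$. This gives a termwise split exact sequence
\[
0\to\bV\otimes\rK\to\rK'\to E\otimes\rK[1]\to0.
\]
By the branching and Pieri rules, its $\bS_\lambda(E)$ multiplicity space is
\[
0\to\bV\otimes L^\lambda\to\bigoplus_{\kappa=\lambda+\square}L^\kappa\to\bigoplus_{\kappa=\lambda-\square}L^\kappa[1]\to0.
\]
Now rotate. In case (GL), do this once for $E$ and once for $E'$, and add the results.
\end{proof}

\subsection{The modification rule} \label{ss:rule}

Let $\lambda\in b$. A {\bf reduction} of $\lambda$ is an admissible $\nu\in b$ that fits $\lambda$. Let $S(\lambda)$ be the set of reductions, and let $S(\lambda,w)$ be the subset with residual word $w$. A cup of a reduction is {\bf rising} if $\lambda$ has $\up$ at its right end, and {\bf falling} otherwise. Flips preserve these types.

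For $\nu,\nu'\in S(\lambda)$, let $\Gamma(\nu,\nu')$ be the graph on the free positions whose edges are the cups of $\nu$ and the cups of $\nu'$. Its components are cycles and paths. A common cup is a cycle of length two, and a common ray is a path of length zero. A path {\bf propagates} if one end is a ray of $\nu$ and the other is a ray of $\nu'$. We write $\nu'\preceq\nu$ if
\begin{itemize}
\item every path of $\Gamma(\nu,\nu')$ propagates, and
\item no component contains both a falling cup of $\nu$ and a rising cup of $\nu'$.
\end{itemize}

This relation can be computed recursively. Let $c=\{p<q\}$ be as in \S\ref{ss:cups} and let $\lambda=\mu_\pm$. Thus $c$ is rising if $\lambda=\mu_+$ and falling if $\lambda=\mu_-$. Let $S^c\subset S(\lambda)$ consist of the reductions that do not have rays at both points of $c$. Each of them is either mixed or of the form $\iota\sigma$. Define $\pi\colon S^c\to S(\mu)$ by $\pi(\nu)=\ol\nu$ and $\pi(\iota\sigma)=\sigma$, respectively. By Lemma~\ref{lem:fit}, $\pi$ and $\iota\colon S(\mu)\to S^c$ preserve residual words.

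\begin{lemma} \label{lem:rec}
Let $\nu\in S(\lambda)$ and $\sigma\in S(\mu)$.
\begin{enumerate}[\rm (a)]
\item If $c$ is rising, then $\nu\preceq\iota\sigma$ if and only if $\nu\in S^c$ and $\pi(\nu)\preceq\sigma$.
\item If $c$ is falling, then $\iota\sigma\preceq\nu$ if and only if $\nu\in S^c$ and $\sigma\preceq\pi(\nu)$.
\item If $c$ is falling, then $\nu\preceq\iota\sigma$ if and only if $\nu=\iota\sigma'$ with $\sigma'\preceq\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\nu\notin S^c$ then $c$ is a path of $\Gamma(\iota\sigma,\nu)$ that does not propagate. If $\nu=\iota\sigma'$ then this graph is $\Gamma(\sigma,\sigma')$ together with a cycle made of two cups of the same type. The claims are clear in these cases, so let $\nu$ be mixed. The components of $\Gamma(\iota\sigma,\nu)$ then correspond to those of $\Gamma(\sigma,\ol\nu)$, preserving cycles and propagation.

Let $\gamma$ be the cup of $\nu$ with right end $p$, if there is one. Otherwise $\nu$ has a cup with left end $q$, which is not exposed and so is undotted; let $\gamma$ be that cup. In both cases the right end of $\gamma$ carries the letter $\lambda(p)$, so $\gamma$ and $c$ have opposite types.

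The merged strand of $\ol\nu$ has the same type (ray, rising or falling) as the strand of $\nu$ at $c$ other than $\gamma$. This is clear if that strand is a ray or keeps its right end. In the remaining case it is a cup with right end $q$ that surrounds $\gamma=\{a<p\}$. The merged cup then has right end $a$, and $\lambda(a)=\lambda(q)$ because $\gamma$ is undotted.

So, as far as types are concerned, passing to $\Gamma(\sigma,\ol\nu)$ removes $c$ and $\gamma$ from one component and changes nothing else. In (a) and (b) these two cups are not of the kinds named in the definition of $\preceq$. In (c) they form a forbidden pair.
\end{proof}

A non-empty cup diagram has an undotted cup on two consecutive free positions, possibly after a flip. Indeed, if it has an undotted cup then an innermost one will do. If all its cups are dotted, then one of them joins the first two free positions.

\begin{lemma} \label{lem:paths}
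If $\nu'\preceq\nu$ then $\lambda\backslash\nu'=\lambda\backslash\nu$, and no path of $\Gamma(\nu,\nu')$ contains a falling cup of $\nu$ or a rising cup of $\nu'$.
\end{lemma}

\begin{proof}
We use induction on $k(b)$, the case $k(b)=0$ being trivial. We may assume that $\nu=\iota\sigma$ for some $c$. If $\nu'=\iota\sigma'$, apply the inductive hypothesis to $\sigma'\preceq\sigma$. Otherwise Lemma~\ref{lem:rec} shows that $c$ is rising, $\nu'$ is mixed and $\ol{\nu'}\preceq\sigma$. The cups removed in its proof are a rising cup of $\nu$ and a falling cup of $\nu'$, so the inductive hypothesis again suffices.
\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{thm:main}
Let $\lambda$ be a label in the block $b$. The relation $\preceq$ is a partial order on $S(\lambda)$. For each $w$ with $S(\lambda,w)\neq\varnothing$ there is, up to isomorphism, exactly one multiplicity-free $G$-module $M(\lambda,w)$ whose poset is $(S(\lambda,w),\preceq)$. This module is indecomposable, and
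\[
\rH_i(L^\lambda_\bullet(V))\cong\bigoplus_{\ell(w)=i}M(\lambda,w).
\]
The complex $L^\lambda_\bullet(V)$ is exact if and only if $k(b)<0$.
\end{theorem}

\begin{remark} \label{rmk:classical}
If $m=0$ or $n=0$ then $k(b)\le0$. When $k(b)=0$, the only reduction is the label of length zero in $b$, and it occurs in degree $\ell(\lambda)$. For the orthogonal group, $-X$ is the set of entries of the sequence $\lambda^\dag+\rho$ in \cite[\S4.4]{SSW}, and $\ell(\lambda)$ is the length of the Weyl group element that sorts it. The general linear case is similar. The symplectic case is $r=0$; partitions are transposed there because $V$ is odd.
\end{remark}

We now carry out the four steps of the proof.

\Step{a}
For blocks $b$ and $b'$, let $\theta$ be the functor from $b$ to $b'$ that tensors with $W$ and projects to $b'$. It is defined on $\cD_b$ and on $\Rep(G)_b$, it commutes with $F$, and it is exact on $\Rep(G)_b$. The corresponding functor $\theta^*$ from $b'$ to $b$ is both left and right adjoint to $\theta$.

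By Lemma~\ref{lem:res}, $\theta L^\lambda$ fits into the triangle of Lemma~\ref{lem:pieri} with only the neighbors $\kappa\in b'$ retained, and likewise for $\theta^*$. Adjunction and Lemma~\ref{lem:res} then give, for $\nu\in b$ and $\kappa\in b'$,
\begin{equation} \label{eq:count}
\dim\Delta(\kappa)(\theta R(\nu))=\sum_{\lambda}d(\nu,\lambda),
\end{equation}
where the sum is over the neighbors $\lambda\in b$ of $\kappa$. These numbers determine $\theta R(\nu)$.

\begin{lemma} \label{lem:move}
Let $\lambda\mapsto\lambda'$ be one of the following bijections of blocks $b\to b'$:
\begin{enumerate}[\rm (i)]
\item a {\bf slide}, which exchanges a free position with an adjacent core symbol and keeps the word (in case {\rm(O)}, a $\times$ may not move to $0$);
\item a flip.
\end{enumerate}
Then there is an equivalence $\Rep(G)_b\to\Rep(G)_{b'}$ taking $P(\nu)$ to $P(\nu')$ and $\rH_i(\lambda)$ to $\rH_i(\lambda')$.
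\end{lemma}

\begin{proof}
For a slide, $\lambda'$ is the only neighbor of $\lambda$ in $b'$, and conversely. This includes the slide between positions $0$ and $1$ in case (O): the element $0$ of $X$ can move to $1$ or to $-1$, and exactly one choice has the prescribed parity. So $\theta$ and $\theta^*$ exchange $L^\lambda$ and $L^{\lambda'}$. The bijection preserves $d$, so by \eqref{eq:count} they exchange $R(\nu)$ and $R(\nu')$. By adjunction they exchange $D(\nu)$ and $D(\nu')$. The unit and counit are therefore isomorphisms on simple modules, and by exactness on all modules.

For a flip, use slides to bring the first free position to $\frac12$ or $0$. At $\frac12$ the flip exchanges the elements $\pm\frac12$ of $X$. This adds or removes a box, and the same argument applies. At $0$ the flip only changes our choice of parity.
\end{proof}

Slides and flips preserve $k(b)$ and everything defined in \S\ref{ss:rule}. By slides we can make any two consecutive free positions adjacent. So, whenever $\nu$ is admissible and $k(b)\ge1$, we may assume that $\nu=\iota\sigma$ for a pair $c=\{p,p+1\}$. Given such a pair, we take $b'=\ol b$ in the definition of $\theta$ and $\theta^*$ from now on.

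\begin{lemma} \label{lem:wall}
Let $\mu,\sigma\in\ol b$ and $\lambda,\nu\in b$, with $\sigma$ and $\nu$ admissible.
\begin{enumerate}[\rm (a)]
\item We have $\theta\rH_i(\mu_\pm)\cong\rH_i(\mu)$. If $\lambda$ has equal letters at $c$ then $\theta\rH(\lambda)=0$.
\item There is a long exact sequence
\[
\cdots\to\rH_i(\mu_-)\xrightarrow{\alpha}\theta^*\rH_i(\mu)\xrightarrow{\beta}\rH_i(\mu_+)\to\rH_{i-1}(\mu_-)\to\cdots.
\]
\item We have $\theta^*P(\sigma)\cong P(\iota\sigma)$ and $\theta P(\iota\sigma)\cong P(\sigma)^{\oplus2}$. If $\nu$ is mixed then $\theta P(\nu)\cong P(\ol\nu)$. If $\nu$ is neither mixed nor in the image of $\iota$ then $\theta P(\nu)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The neighbors of $\mu$ in $b$ are $\mu_+=\mu+\square$ and $\mu_-=\mu-\square$. Each of these has $\mu$ as its only neighbor in $\ol b$, and a label with equal letters at $c$ has none. This holds also for $p=0$ in case (O), because of the parity of $\ol b$. Parts (a) and (b) follow.

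For (c) we use \eqref{eq:count}. The number $\dim\Delta(\lambda)(\theta^*R(\sigma))$ is $d(\sigma,\mu)$ if $\lambda=\mu_\pm$, and is $0$ if $\lambda$ has equal letters at $c$. By Lemma~\ref{lem:fit} it equals $d(\iota\sigma,\lambda)$, so $\theta^*R(\sigma)\cong R(\iota\sigma)$. Next,
\[
\dim\Delta(\mu)(\theta R(\nu))=d(\nu,\mu_+)+d(\nu,\mu_-).
\]
By Lemma~\ref{lem:fit} this is $2d(\sigma,\mu)$ if $\nu=\iota\sigma$, and $d(\ol\nu,\mu)$ if $\nu$ is mixed. It is $0$ if $c$ is a dotted cup of $\nu$.

Finally, suppose that $\nu$ has two rays at $c$. If their letters in $\nu$ are equal, the sum is $0$. Otherwise $\nu=\kappa_-$ for a label $\kappa\in\ol b$ with the same cups as $\nu$, and the sum is $d(\kappa,\mu)$. Then $\theta R(\nu)\cong R(\kappa)$. As $\kappa$ has $k(b)>k(\ol b)$ cups, $F$ kills this object.
\end{proof}

In particular, for $M\in\Rep(G)_b$ and admissible $\sigma\in\ol b$, adjunction gives
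\begin{equation} \label{eq:mult}
[\theta M:\sigma]=[M:\iota\sigma].
\end{equation}

\Step{b}
We now find the composition factors.

\begin{proposition} \label{prop:mult}
The multiplicity $[\rH_i(\lambda):\nu]$ is $1$ if $\nu\in S(\lambda)$ and $\ell(\lambda\backslash\nu)=i$, and is $0$ otherwise.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:res} the homology lies in $\Rep(G)_b$, where $b$ is the block of $\lambda$. So there is nothing to prove if $k(b)<0$.

Suppose that $k(b)=0$. The only admissible label $\nu\in b$ is the one of length zero, and we use induction on $\ell(\lambda)$. If $\lambda=\nu$ then $\lambda$ is the smallest label in $b$, so the component of $L^\lambda$ in $\cD_b$ is $R(\lambda)$, in degree $0$. Thus $\rH(\lambda)=\rH_0(\lambda)=P(\lambda)$. By Lemma~\ref{lem:res}, $\End(R(\lambda))$ has dimension $d(\lambda,\lambda)=1$. Since $F$ is full, $[P(\lambda):\lambda]=1$, as required.

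If $\ell(\lambda)>0$ then, possibly after a flip, the word of $\lambda$ contains consecutive letters $\dn\up$. After slides we have $\lambda=\mu_+$ for an adjacent pair $c$. Since $k(\ol b)=-1$, we have $\rH(\mu)=0$. Lemma~\ref{lem:wall}(b) gives $\rH_i(\mu_+)\cong\rH_{i-1}(\mu_-)$, and $\ell(\mu_-)=\ell(\mu_+)-1$. This completes the case $k(b)=0$.

For $k(b)\ge1$ we use induction on $k(b)$. We may assume that $\nu=\iota\sigma$. By \eqref{eq:mult}, the multiplicity is $[\theta\rH_i(\lambda):\sigma]$. If $\lambda$ has equal letters at $c$, this is zero and $\nu$ does not fit $\lambda$. If $\lambda=\mu_\pm$, it is $[\rH_i(\mu):\sigma]$, and we conclude by Lemma~\ref{lem:fit}(a).
\end{proof}

Thus $\rH(\lambda)$ is multiplicity-free, and $S(\lambda)$ is finite.

\Step{c}
To find the submodules we need two lemmas on $\theta^*$.

\begin{lemma} \label{lem:uniserial}
Let $N\in\Rep(G)_{\ol b}$ be multiplicity-free and let $\nu\in b$ be admissible. Then $\Hom(P(\nu),\theta^*N)$ is a uniserial $\End(P(\nu))$-module. Its dimension is $2$ if $\nu=\iota\sigma$ and $\sigma$ occurs in $N$, is $1$ if $\nu$ is mixed and $\ol\nu$ occurs in $N$, and is $0$ otherwise.
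\end{lemma}

\begin{proof}
The dimensions follow from Lemma~\ref{lem:wall}(c) by adjunction. In the two-dimensional case, only the factor $D(\sigma)$ of $N$ contributes, so by exactness the module is $\Hom(P(\nu),\theta^*D(\sigma))$. Now $\theta^*D(\sigma)$ is a quotient of $\theta^*P(\sigma)\cong P(\nu)$. Hence the module is cyclic over the local ring $\End(P(\nu))$, and a cyclic module of dimension two is uniserial.
\end{proof}

\begin{lemma} \label{lem:image}
Let $M\in\Rep(G)_b$ be multiplicity-free, and let $\eps\colon\theta^*\theta M\to M$ be the counit. Suppose that $\iota\sigma$ occurs in $M$, and put $J=(\theta M)\langle\sigma\rangle$. Then $M\langle\iota\sigma\rangle=\eps(\theta^*J)$ and $\theta(M\langle\iota\sigma\rangle)=J$.
\end{lemma}

\begin{proof}
By \eqref{eq:mult}, $\theta M$ is multiplicity-free and $\sigma$ occurs in it. Let $g\colon P(\sigma)\to\theta M$ be non-zero. Its adjoint $\eps\circ\theta^*g\colon P(\iota\sigma)\to M$ is non-zero, which gives the first equality. Since $\sigma$ occurs in $\theta(M\langle\iota\sigma\rangle)$, this module contains $J$. If $\sigma'$ occurs in it, then $\iota\sigma'$ occurs in $M\langle\iota\sigma\rangle$ and hence in $\theta^*J$. So $\sigma'$ occurs in $J$ by Lemma~\ref{lem:uniserial}. This gives the second equality.
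\end{proof}

\begin{proposition} \label{prop:order}
The poset of $\rH(\lambda)$ is $(S(\lambda),\preceq)$.
\end{proposition}

\begin{proof}
We use induction on $k(b)$; for $k(b)=0$ the module is simple. Put $M=\rH(\lambda)$. We must find the labels occurring in the submodule attached to a given reduction. We may assume that this reduction is $\iota\sigma$, so that $\lambda=\mu_\pm$. Identify $\theta M$ with $N=\rH(\mu)$, and put $J=N\langle\sigma\rangle$ and $I=M\langle\iota\sigma\rangle=\eps(\theta^*J)$. By induction, $\sigma'$ occurs in $J$ if and only if $\sigma'\preceq\sigma$.

By Lemma~\ref{lem:image}, $\iota\sigma'$ occurs in $I$ if and only if $\sigma'$ occurs in $J$. By Lemma~\ref{lem:uniserial}, a reduction outside $S^c$ does not occur in $I$. Both facts agree with Lemma~\ref{lem:rec}. It remains to consider a mixed $\nu\in S(\lambda)$. It occurs exactly once in $\theta^*N$, and it fits only one of $\mu_+$ and $\mu_-$, namely $\lambda$. We use the sequence
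\[
\rH(\mu_-)\xrightarrow{\alpha}\theta^*N\xrightarrow{\beta}\rH(\mu_+),
\]
which is exact in the middle.

Suppose that $\lambda=\mu_+$. Then $\nu$ does not occur in $\rH(\mu_-)$, so it occurs in $\im\beta$. Every map $\theta^*N\to M$ factors through the counit, so $\nu$ occurs in $\im\eps$, and therefore not in $\ker\eps$. Thus $\nu$ occurs in $I$ if and only if it occurs in $\theta^*J$, that is, if and only if $\ol\nu\preceq\sigma$. This agrees with Lemma~\ref{lem:rec}(a).

Suppose that $\lambda=\mu_-$. By Lemma~\ref{lem:rec}(c) we must show that $\nu$ does not occur in $I$. Assume that it does. Then $\Hom(P(\nu),\eps)$ is an isomorphism of lines. So is $\Hom(P(\nu),\alpha)$, because $\nu$ does not occur in $\rH(\mu_+)$. Hence $\eps\alpha\in\End(M)$ is not nilpotent. By Fitting's lemma it is invertible on a non-zero summand $M_0$ of $M$, and $\alpha$ embeds $M_0$ as a direct summand of $\theta^*N$.

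Now $\Hom(\theta M_0,N)=\Hom(M_0,\theta^*N)\ne0$, so some $\sigma'$ occurs in $\theta M_0\subset N$. Then $\iota\sigma'$ occurs exactly once in $M_0$. So the $\End(P(\iota\sigma'))$-module $\Hom(P(\iota\sigma'),\theta^*N)$ has a one-dimensional direct summand. This contradicts Lemma~\ref{lem:uniserial}.
\end{proof}

In particular $\preceq$ is a partial order. By Lemma~\ref{lem:paths}, reductions with different residual words are incomparable. Hence $\rH_i(\lambda)$ is a direct sum of modules $M(\lambda,w)$ with posets $S(\lambda,w)$, over the words $w$ of length $i$.

\Step{d}
It remains to show that these modules are indecomposable and are determined by their posets.

\begin{proposition} \label{prop:contract}
If $S(\lambda,w)$ is non-empty then its order complex is contractible.
\end{proposition}

\begin{proof}
For a position $t$, let $S_t\subset S(\lambda,w)$ consist of the reductions all of whose cups lie in positions $\le t$. We show that every non-empty $S_t$ is contractible; for large $t$ this is the proposition. We use induction on $k(b)$ and then on $t$. If $k(b)=0$ then $S_t$ is a point. If $k(b)\ge1$ then $S_t$ is empty for $t$ small enough, because $S(\lambda)$ is finite. We may assume that $S_t\ne S_{t-1}$.

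Suppose first that $S_{t-1}$ is empty, so that every element of $S_t$ has a cup ending at $t$. Possibly after a flip, $\lambda$ has two consecutive different letters in positions $\le t$. Let $c$ be the rightmost such pair, and write $\lambda=\mu_\pm$. If an element of $S_t$ had two rays at $c$, its cup ending at $t$ would lie to the right of $c$. That cup would not be exposed, so it would join different letters, against the choice of $c$. Hence $S_t\subset S^c$. By Lemma~\ref{lem:rec}(a) or (b), $\pi$ and $\iota$ are adjoint maps between $S_t$ and the corresponding subset of $S(\mu,w)$. The latter is contractible by induction.

Now suppose that $S_{t-1}$ is non-empty. We construct a map $\varrho\colon S_t\to S_{t-1}$, equal to the identity on $S_{t-1}$, that is adjoint to the inclusion. Let $\nu\in S_t$ have a cup $\{a<t\}$. The elements of $S_{t-1}$ have a ray at $t$, and have the same number of cups as $\nu$. So $\nu$ has a ray to the left of $t$. Let $p$ be the last one. Then $p<a$ and $\lambda(a)\ne\lambda(t)$.

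Define $\varrho(\nu)$ by replacing the ray $p$ and the cup $\{a,t\}$ with the cup $\{p,a\}$ and the ray $t$. If $p$ is not the first ray of $\nu$, then $\lambda(p)=\lambda(t)$, because $\nu$ has the same residual word as the elements of $S_{t-1}$. The new cup then joins different letters. If $p$ is the first ray, the new cup is exposed, and we dot it if it joins equal letters. In both cases $\varrho(\nu)\in S_{t-1}$.

Assume that $\lambda(t)=\dn$, so that $\{p,a\}$ is rising. We claim that for $u\in S_{t-1}$,
\[
\nu\preceq u\iff\varrho(\nu)\preceq u.
\]
Let $\nu\preceq u$. Draw $u$ above the line of positions and $\nu$ below it. The paths of $\Gamma(u,\nu)$ are disjoint and propagate, so they match the rays of $u$ with those of $\nu$ in order. Thus the path starting at $t$ ends at $p$. By Lemma~\ref{lem:paths} it contains no falling cup of $u$. In $\Gamma(u,\varrho(\nu))$ this path is replaced by a cycle and the common ray $t$, and the other components are unchanged. Hence $\varrho(\nu)\preceq u$.

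Conversely, let $\varrho(\nu)\preceq u$. By Lemma~\ref{lem:paths} the rising cup $\{p,a\}$ lies on a cycle of $\Gamma(u,\varrho(\nu))$, and this cycle contains no falling cup of $u$. In $\Gamma(u,\nu)$ the cycle and the ray $t$ become a single propagating path with no falling cup of $u$. Hence $\nu\preceq u$, which proves the claim.

If $\lambda(t)=\up$, the same argument with rising and falling exchanged shows that $u\preceq\nu$ if and only if $u\preceq\varrho(\nu)$. In both cases $S_t$ is homotopy equivalent to $S_{t-1}$, which is contractible by induction.
\end{proof}

\begin{lemma} \label{lem:local}
Two multiplicity-free quotients $I$ and $I'$ of $P(\nu)$ with the same composition factors are isomorphic.
\end{lemma}

\begin{proof}
We may assume that they are non-zero, and we use induction on $k(b)$, where $\nu\in b$. If $k(b)=0$, both are $D(\nu)$. Otherwise we may assume that $\nu=\iota\sigma$. By Lemma~\ref{lem:image} and \eqref{eq:mult}, $\theta I$ and $\theta I'$ are multiplicity-free quotients of $P(\sigma)$ with the same factors. By induction both are isomorphic to one module $J$. By Lemma~\ref{lem:image} again, $I\cong\theta^*J/K$ and $I'\cong\theta^*J/K'$ for submodules $K$ and $K'$.

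For each admissible $\kappa\in b$, the spaces $\Hom(P(\kappa),K)$ and $\Hom(P(\kappa),K')$ are submodules of equal dimension in the uniserial module $\Hom(P(\kappa),\theta^*J)$. So they coincide, and therefore $K=K'$.
\end{proof}

\begin{proposition} \label{prop:unique}
Two multiplicity-free modules $M$ and $M'$ with the same contractible poset $S$ are isomorphic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local} we can choose isomorphisms $\varphi_\nu\colon M\langle\nu\rangle\to M'\langle\nu\rangle$ for $\nu\in S$. For $\nu'\le\nu$, the map $\varphi_\nu$ restricts to an isomorphism $M\langle\nu'\rangle\to M'\langle\nu'\rangle$. This restriction is $z(\nu',\nu)\varphi_{\nu'}$ for a non-zero scalar $z(\nu',\nu)$. These scalars form a $1$-cocycle on the order complex of $S$ with values in $\bC^\times$. It is a coboundary, so after rescaling the $\varphi_\nu$ are compatible with all inclusions.

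Finally, $M$ is the colimit of its submodules $M\langle\nu\rangle$. Indeed, the exact functor $\Hom(P(\kappa),-)$ turns this diagram into one that is a constant line on the connected set $\{\nu\ge\kappa\}$ and is zero elsewhere. The same holds for $M'$, so the $\varphi_\nu$ glue to an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Steps b and c give the modules $M(\lambda,w)$ and the decomposition of $\rH_i(\lambda)$. By Proposition~\ref{prop:contract} their posets are connected, so they are indecomposable. They are unique by Proposition~\ref{prop:unique}.

The set $S(\lambda)$ is empty if $k(b)<0$, and is a point if $k(b)=0$. If $k(b)\ge1$ then, possibly after a flip, $\lambda=\mu_\pm$ for some $c$. Then $S(\lambda)$ contains $\iota S(\mu)$, which is non-empty by induction. This proves the criterion for exactness.
\end{proof}

\subsection{Examples}

\begin{example}
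We recover an example from \cite[\S3.6]{SSW}. Let $G=\OSp(0|4)=\Sp(4)$ and $\lambda^\dag=(6,5,4,4,3,3,2)$. Then
\[
X=\{-8,-6,-4,-3,-1,0,2,5,6,7,\dots\}.
\]
The core consists of $\times$'s at $6$ and $8$, so $k(b)=0$. After its first letter the word reads $\up\dn\up\up\dn\dn\cdots$, so its length is $1+3+4=8$. The label of length zero in the block is $(6,5)^\dag$. The homology is therefore the irreducible representation of $\Sp(4)$ with highest weight $(6,5)$, in degree $8$.
\end{example}

\begin{example}
Let $G=\OSp(2|2)$. For the two labels below the core is empty, so $k(b)=1$. The positions are $0,1,2,\dots$, and we choose even parity.
\begin{itemize}
\item The word of $\lambda=(3,3)$ is $\dn\up\up\dn\dn\cdots$. Its reductions have cups $\{0,1\}$ and $\{2,3\}$, and residual words of lengths $0$ and $1$. So $\rH_0=D(3,3)$ and $\rH_1=D(4,1,1)$.
\item The word of $\lambda=(3,1)$ is $\up\dn\up\dn\dn\cdots$. Its reductions have cups $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$, and all residual words have length $0$. Only the middle cup is rising. So the complex resolves an indecomposable module with head $D(3,1)$ and socle $D(3,3)\oplus D(4,1,1)$.
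\end{itemize}
\end{example}

\begin{example}
Let $G=\GL(2|2)$ and $\lambda=((1),(1))$, so that the complex is $\bC\to V\otimes V^*$. Here $k(b)=2$, and the word is $\up\dn\up\dn$ in positions $-1,\dots,2$, with $\up$'s before and $\dn$'s after. There are two reductions: $\nu$, with cups $\{-1,2\}$ and $\{0,1\}$, and $\nu'$, with cups $\{-1,0\}$ and $\{1,2\}$. The four cups form one cycle, and only $\{0,1\}$ is rising, so $\nu'\prec\nu$. This is the familiar description of $\mathfrak{pgl}(2|2)$ as a non-split extension with trivial head and socle $\mathfrak{psl}(2|2)$.
\end{example}

\begin{thebibliography}{CKW}

\bibitem[BS1]{BS1} J.~Brundan, C.~Stroppel, Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup, {\it J. Eur. Math. Soc.} {\bf 14} (2012), 373--419.

\bibitem[BS2]{BS2} J.~Brundan, C.~Stroppel, Gradings on walled Brauer algebras and Khovanov's arc algebra, {\it Adv. Math.} {\bf 231} (2012), 709--773.

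\bibitem[CKW]{CKW} S.-J.~Cheng, J.-H.~Kwon, W.~Wang, Kostant homology formulas for oscillator modules of Lie superalgebras, {\it Adv. Math.} {\bf 224} (2010), 1548--1588.

\bibitem[CH]{CH} J.~Comes, T.~Heidersdorf, Thick ideals in Deligne's category $\underline{\mathrm{Re}}\mathrm{p}(O_\delta)$, {\it J. Algebra} {\bf 480} (2017), 237--265.

\bibitem[CW]{CW} J.~Comes, B.~Wilson, Deligne's category $\underline{\mathrm{Re}}\mathrm{p}(GL_\delta)$ and representations of general linear supergroups, {\it Represent. Theory} {\bf 16} (2012), 568--609.

\bibitem[Cou]{Cou} K.~Coulembier, The orthosymplectic superalgebra in harmonic analysis, {\it J. Lie Theory} {\bf 23} (2013), 55--83.

\bibitem[CDV]{CDV} A.~Cox, M.~De Visscher, Diagrammatic Kazhdan--Lusztig theory for the (walled) Brauer algebra, {\it J. Algebra} {\bf 340} (2011), 151--181.

\bibitem[ES]{ES} M.~Ehrig, C.~Stroppel, On the category of finite-dimensional representations of $\mathrm{OSp}(r|2n)$: Part I, arXiv:1607.04034.

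\bibitem[EnS]{EnS} T.~J.~Enright, B.~Shelton, Categories of highest weight modules: applications to classical Hermitian symmetric pairs, {\it Mem. Amer. Math. Soc.} {\bf 67} (1987), no.~367.

\bibitem[EHS]{EHS} I.~Entova-Aizenbud, V.~Hinich, V.~Serganova, Deligne categories and the limit of categories $\mathrm{Rep}(GL(m|n))$, {\it Int. Math. Res. Not.} (2020), 4602--4666.

\bibitem[Hei]{Hei} T.~Heidersdorf, Mixed tensors of the general linear supergroup, {\it J. Algebra} {\bf 491} (2017), 402--446.

\bibitem[HNS]{HNS} T.~Heidersdorf, J.~Nehme, C.~Stroppel, Khovanov algebras of type B and tensor powers of the natural OSp-representation, arXiv:2405.11981.

\bibitem[LZ]{LZ} G.~I.~Lehrer, R.~B.~Zhang, The first fundamental theorem of invariant theory for the orthosymplectic supergroup, {\it Comm. Math. Phys.} {\bf 349} (2017), 661--702.

\bibitem[Mar]{Mar} P.~P.~Martin, The decomposition matrices of the Brauer algebra over the complex field, {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 1797--1825.

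\bibitem[Qui]{Qui} D.~Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, {\it Adv. Math.} {\bf 28} (1978), 101--128.

\bibitem[Ryb]{Ryb} C.~Ryba, Littlewood complexes for symmetric groups, {\it Represent. Theory} {\bf 25} (2021), 594--605.

\bibitem[SS]{SS} S.~V~Sam, A.~Snowden, Infinite rank spinor and oscillator representations, arXiv:1604.06368.

\bibitem[SSW]{SSW} S.~V~Sam, A.~Snowden, J.~Weyman, Homology of Littlewood complexes, {\it Selecta Math. (N.S.)} {\bf 19} (2013), 655--698.

\bibitem[SW]{SW} S.~V~Sam, J.~Weyman, Littlewood complexes and analogues of determinantal varieties, {\it Int. Math. Res. Not.} (2015), 4663--4707.

\end{thebibliography}

\end{document}
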